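# Power-Law Collective Dimension in Noisy Coupled Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many macroscopic degrees of freedom survive when a globally coupled logistic map is subjected to microscopic noise of amplitude $\sigma$. Simulations and a linear-response argument have suggested a number of order $\log(1/\sigma)$. We prove that this logarithm bounds the sum of the positive Lyapunov exponents of the collective motion, but not their number. For every parameter in an open set containing the standard values $a=1.86$, $\epsilon=0.1$, and every small $\sigma$, there is a microscopically chaotic stationary state with at least $\sigma^{-\gamma}$ unstable directions, where $\gamma>0$ is an absolute constant. The dimension of the global attractor lies between $\sigma^{-\gamma}$ and $C/\sigma$. The extra modes arise from intermittency, which stores a perturbation for a long time without amplifying the noise much.

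---

A large population of chaotic elements need not average out. Its mean field can keep moving in the thermodynamic limit although the elements are desynchronized [1]. Real elements also feel independent fluctuations, which erase the fine structure of their distribution. It is then natural to ask how many variables the macroscopic motion requires at a given noise level.

The globally coupled map (GCM) is the standard setting for this question. Just related the stability of its stationary states to linear response, and traced their instability for logistic elements to square-root singularities of the density [2]. Shibata, Chawanya and Kaneko [3] found numerically that noise reduces the Lyapunov dimension of the collective motion to order $\log(1/\sigma)$. They argued that the response of the mean field lasts only $O(\log(1/\sigma))$ steps, so that near a trajectory with microscopic chaos the mean field obeys a closed equation with that many delays. Takeuchi and Chaté confirmed the scaling numerically and related it to the number of peaks of the density [4]. The rigorous results known to us concern other regimes, such as uniformly expanding elements or sufficiently strong noise [5].

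In this Letter we prove two-sided bounds for the noisy logistic GCM. They identify what the logarithm controls in general, and show that the dimension of the global attractor grows like a power of $1/\sigma$.

The model is

$$x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\epsilon h_n+\sigma\xi_n(i),\qquad h_n=\frac1N\sum_{j=1}^N f(x_n(j)),\tag{1}$$

with $1<a<2$, $0<\epsilon<1$ and independent standard Gaussians $\xi_n(i)$. We take $f(x)=1-ax^2$ on $[-1,1]$ and extend it with period 2. This extension replaces the noise cutoff of [3] and keeps elements from escaping.

Put $A=a(1-\epsilon)$, $\kappa=\epsilon/(1-\epsilon)$ and $s=A\sigma$, and multiply $x$ by $A$. Let $\varphi(x)=x^2$ on $[-A,A]$, extended periodically, and let $g$ be the centered Gaussian density of variance $s^2$. The thermodynamic limit is the Perron–Frobenius equation

$$\rho_{n+1}=\mathcal F\rho_n=P_{c_n}\rho_n,\quad c_n=A-\kappa\langle\varphi,\rho_n\rangle,\quad P_c\rho(x)=\int g(x-c+\varphi(y))\rho(y)\,dy.\tag{2}$$

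The mean field $h_n$ is an affine function of $\langle\varphi,\rho_n\rangle=\int\varphi\rho_n$. The map $\mathcal F$ is smooth and compact on $X=L^2((1+x^2)dx)$. Its global attractor $\mathcal A_\sigma$ consists of the probability densities that have an infinite backward orbit of probability densities.

Write $Q_c(x)=c-x^2$ and let $\alpha(c)$ be its positive fixed point. Let $\Omega$ be the set of $(a,\epsilon)$ for which some $c\in(1,2)$ satisfies

$$c-\alpha(c)<\frac{A-c}{\kappa}<c-\frac12,\tag{3}$$

with $Q_c$ nonrenormalizable and its critical point strictly preperiodic. The outer terms are the averages of $x^2$ over the fixed point and over the 2-cycle. The set $\Omega$ is open, contains arbitrarily weak couplings, and contains the point $(1.86,0.1)$ studied in [3,4] (see note [6]).

**Theorem 1.** *There is an absolute constant $\gamma>0$ with the following property. For every $(a,\epsilon)\in\Omega$ and every sufficiently small $\sigma$, Eq. (2) has a stationary state $\rho$ such that:*

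1. *the number $N_u$ of eigenvalues of $D\mathcal F(\rho)$ outside the closed unit disc, counted with multiplicity, is at least $\sigma^{-\gamma}$;*
2. *the microscopic Lyapunov exponent $\lambda_m=\int\rho\log|\varphi'|$ exceeds a positive constant independent of $\sigma$.*

*Moreover $\mathcal A_\sigma$ contains a disc of dimension $N_u$, and no relation $h_n=H(h_{n-1},\dots,h_{n-k})$ with $k<N_u$ holds on $\mathcal A_\sigma$, whatever the function $H$.*

**Theorem 2.** *For all $a,\epsilon$ and all $\sigma\le1$:*

1. *every ergodic invariant measure of $\mathcal F$ satisfies $\sum_{\lambda_i>0}\lambda_i\le\log(1+\epsilon a/2\sigma)$;*
2. *its Lyapunov dimension, and the Hausdorff dimension of $\mathcal A_\sigma$, are at most $C/\sigma$;*
3. *its Lyapunov dimension is $O(1+\log(1/\sigma))$ if the mixing condition (5) below holds along its orbits.*

On $\Omega$, both the Hausdorff dimension of $\mathcal A_\sigma$ and the largest Lyapunov dimension of an ergodic measure therefore lie between $\sigma^{-\gamma}$ and $C/\sigma$.

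We begin with the variational equation, which gives Theorem 2. For perturbations with $\int u=0$ it reads

$$D\mathcal F(\rho_n)u=P_{c_n}u+\kappa\langle\varphi,u\rangle\,\rho_{n+1}'.\tag{4}$$

Use the Hilbert norms $\|u\|_n^2=\int u^2/\rho_n$. The Cauchy–Schwarz inequality gives three facts: $P_{c_n}$ is a contraction from $\|\cdot\|_n$ to $\|\cdot\|_{n+1}$; $\|\rho'_{n+1}\|_{n+1}\le1/s$; and $|\langle\varphi,u\rangle|\le\frac12A^2\|u\|_n$. The rank-one term in (4) thus has norm at most $B=\epsilon a/2\sigma$. It can enter an exterior power only once, so

$$\|\wedge^kD\mathcal F\|\le\|\wedge^kP_{c_n}\|+B\|\wedge^{k-1}P_{c_n}\|\le1+B.$$

For fixed $\sigma$, the Gaussian kernel gives $\|D\mathcal Fu\|_{n+1}\le C_\sigma\|u\|_X$ and $\|u\|_X\le C_\sigma\|u\|_n$ on $\mathcal A_\sigma$. The exponents are therefore the same in either norm, and part 1 follows.

The squared Hilbert–Schmidt norm of $P_{c_n}$ is at most

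$$M=\int\sup_y g(x-c_n+\varphi(y))\,dx=1+\frac{A}{\sqrt{2\pi}\,\sigma}.$$

Hence $\|\wedge^{k+1}D\mathcal F\|\le(1+B)(M/k)^{k/2}$, which is less than 1 once $k>\max(eM,2\log(1+B))$. Uniform contraction of $(k+1)$-volumes on a compact invariant set bounds its Lyapunov and Hausdorff dimensions by $k+1$ [7]. This is part 2.

The condition in part 3 is

$$\|P_{c_{n+k-1}}\cdots P_{c_n}u\|_{n+k}\le Ke^{-bk}\|u\|_n\quad\text{for all }n,k,\tag{5}$$

with $b>0$ fixed and $K\le C\sigma^{-C}$. Replace $\|u\|_n^2$ by $\sum_{k\ge0}e^{bk}\|P_{c_{n+k-1}}\cdots P_{c_n}u\|_{n+k}^2$. Then $P_{c_n}$ has norm at most $e^{-b/2}$ and the rank-one term has norm at most $CKB$. So $\|\wedge^kD\mathcal F\|\le e^{-bk/2}(1+CKB)$, which proves part 3. ∎

Next we turn to stationary states. The kernel of $P_c$ is bounded below by a fixed positive function of $x$. Hence $P_c$ has a unique invariant density $\rho_c$, which is continuous in $c$, and $P_c$ has spectral radius less than 1 on functions of zero mean. The density $\rho_c$ is stationary for (2) exactly when

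$$\langle\varphi,\rho_c\rangle=(A-c)/\kappa.\tag{6}$$

By the determinant formula for a rank-one perturbation, $N_u$ is the number of zeros in $|z|<1$ of

$$\Delta(z)=1-\kappa\sum_{\tau\ge1}L_\tau z^\tau,\qquad L_\tau=\langle\varphi,P_c^{\tau-1}\rho_c'\rangle,\qquad|L_\tau|\le C/\sigma.\tag{7}$$

Up to normalization, $L_\tau$ is the response coefficient of [2,3].

The last sentence of Theorem 1 follows from the definition of $N_u$. A point of the local unstable manifold has a backward orbit converging to $\rho$. It is therefore a limit of probability densities $P_{c_{-1}}\cdots P_{c_{-n}}\rho$, and it lies in $\mathcal A_\sigma$. Suppose an unstable vector $u$ has $\langle\varphi,D\mathcal F^nu\rangle=0$ for $n<N_u$. By Cayley–Hamilton this holds for all $n$, so $D\mathcal F^nu=P_c^nu\to0$ and $u=0$. Thus $(h_0,\dots,h_{N_u-1})$ are local coordinates on the unstable manifold, and none of them is a function of the others.

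Parts 1 and 2 will be deduced from the following statement. Suppose the critical orbit of $Q_*=Q_{c_*}$, $1<c_*<2$, is strictly preperiodic and lands on the periodic point $\omega$. Let $\mu_*$ be its absolutely continuous invariant probability measure. Let $O$ be a cycle whose preimages accumulate at $\omega$, and let $\nu$ be the uniform measure on $O$.

**Proposition.** *If $(A-c_*)/\kappa$ lies strictly between $\int x^2d\nu$ and $\int x^2d\mu_*$, then parts 1 and 2 of Theorem 1 hold. As $\sigma\to0$, the stationary state tends weakly to $w\nu+(1-w)\mu_*$ for some $0<w<1$.*

The idea is to build a very long critical cycle that passes twice through a laminar channel of saddle-node type [8]. A fraction $w$ of the elements is held on this cycle while the rest move chaotically. Varying $w$ solves (6), and the second passage delays the response.

Superstable cycles and nearly parabolic passages have been used before to steer invariant measures [9]. Our treatment of the chaotic elements adapts the binding periods and noisy towers of [10].

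The hypothesis gives $0<(A-c_*)/\kappa<A^2$. Since $(1+\kappa)A=a<2$, there is a compact interval $I\subset(-A,A)$ whose interior contains $[c-A^2,c]$ for all $c$ near $c_*$. We use the following standard facts about $Q_*$ on $I$.

* **(F1)** All cycles are repelling and the preimages of $0$ are dense. The measure $\mu_*$ is unique, and $0<\int\log|2x|\,d\mu_*<\infty$. If $Q_*$ is nonrenormalizable, every subinterval of $[c_*-c_*^2,c_*]$ eventually covers that interval [11].
* **(F2)** Orbits avoiding a given neighborhood of $0$ are uniformly exponentially expanding (Mañé's theorem [11]).
* **(F3)** There are a neighborhood $U_0$ of $0$ and $\lambda>1$ such that $|(Q_*^n)'(x)|\ge\lambda^n/C$ whenever $Q_*^n(x)\in U_0$. This is expansion in the orbifold metric [12].
* **(F4)** If $Q_*^k(0)=\omega$ and $\omega(c)$ is the continuation of $\omega$, then $Q_c^k(0)-\omega(c)$ has a simple zero at $c_*$ [13].

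From now on $C$ and $\lambda>1$ denote constants independent of $\sigma$, and $Y\asymp Z$ means $1/C\le Y/Z\le C$. Put $p=\lfloor\sigma^{-2\gamma}\rfloor$. We write $Y\lesssim Z$ if $Y\le p^kZ$ with an absolute exponent $k$, and $Y\approx Z$ if this holds both ways. Only finitely many such estimates occur. We take $\gamma$ so small that all their factors $p^k$ are below $\sigma^{-1/1000}$. A quantity is *negligible* if it is smaller than every power of $\sigma$.

Let $\hat s=2s\log(1/\sigma)$. Multiply $g$ by a smooth cutoff that equals 1 on $|\xi|\le\hat s/2$ and vanishes for $|\xi|\ge\hat s$, and call the resulting operator $\tilde P$. It loses a negligible fraction $\eta>0$ of the mass at each step, and its images are supported in $I$. We write $F^j$ for the $j$-step map with a given sequence of noises of size at most $\hat s$, and $\operatorname{Var}$ for total variation on $\mathbb R$.

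**Lemma 1.** *Let $x_0,\dots,x_n$ be an orbit of $Q_c$ in $I$, with $d_j=(Q_c^j)'(x_0)\ne0$. Put*

$$S=\sum_{j<n}|d_j/x_j|,\qquad\varrho=r+\hat s\sum_{j=1}^n|d_j|^{-1}.$$

*If $\varrho S\le1/10$, then for $|x-x_0|\le r$ and $j\le n$,*

$$|F^jx-x_j|\le2\varrho|d_j|,\qquad(F^j)'=d_j(1+O(\varrho S)),\qquad|(F^j)''|\le CS|d_j|.$$

*For $u$ supported in this interval, $\operatorname{Var}\tilde P^ju\le C|d_j|^{-1}\operatorname{Var}u$. Without noise, one may put $\hat s=0$.*

*Proof.* The ratio $e_j=(F^jx-x_j)/d_j$ satisfies $|e_{j+1}|\le|e_j|(1+|e_jd_j/2x_j|)+\hat s/|d_{j+1}|$. Induction gives $|e_j|\le\varrho e^{\varrho S}\le2\varrho$. The derivative bounds follow from $(F^j)'/d_j=\prod_{i<j}F^ix/x_i$ and $(F^j)''/(F^j)'=\sum_{i<j}(F^i)'/F^ix$. Finally, the push-forward of $u$ by $F^j$ has variation $\operatorname{Var}(u/(F^j)')\le C(1+rS)|d_j|^{-1}\operatorname{Var}u$. Average over the noise. ∎

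We now choose the parameter $c$. Write $x_j=Q_c^j(0)$ and $D_j=(Q_c^{j-1})'(c)$.

The first step produces one close return. Take an inverse branch that carries a fixed neighborhood of $0$ close to $O$, and follow it by $n$ turns of the local inverse around $O$. Then apply a fixed inverse branch into a small interval on one side of $\omega$, followed by $2\lfloor\sqrt n\rfloor$ turns of the local inverse around $\omega$. If $\omega\in O$, only the first two stages are needed. All these branches are continuous in $c$.

By (F4) there is a parameter interval, tending to $c_*$ as $n\to\infty$, over which $x_k$ crosses the image of the composite branch. Thus some $x_q$, with $q\asymp n$, crosses a fixed neighborhood of $0$. Throughout this interval,

$$|x_j|\ge1/C\quad(1\le j<q),\qquad|D_k/D_j|\ge\lambda^{k-j}/C\quad(1\le j\le k\le q).\tag{8}$$

The empirical measure of $x_1,\dots,x_q$ tends to $\nu$. Put $\delta=1/|D_q|$. Then $n^{-1}\log(1/\delta)$ tends to the logarithm of the modulus of the multiplier of $O$. We can therefore choose $n$ so that

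$$\sigma\approx\delta^{97/16},\qquad q\asymp\log(1/\sigma).\tag{9}$$

In the coordinate $y=D_qx$, Lemma 1 gives the return map $R(y)=D_qQ_c^q(y/D_q)$:

$$R(y)=y_1-y^2(1+O(\delta y^2)),\qquad R'(y)=-2y(1+O(\delta y^2)),\qquad|y|\le\beta\delta^{-1/2}.\tag{10}$$

Here $y_1=D_qx_q$, and $\beta$ is a constant so small that the $O$-terms are below $1/10$. We call the $q$ steps of one return a *block*. Within a block,

$$(Q_c^k)'(x)=-2xD_k(1+O(\delta y^2)),\qquad|Q_c^kx-x_k|\le2|D_k|x^2,\qquad1\le k\le q.\tag{11}$$

Restrict $c$ to a subinterval on which $\theta=-\frac14-y_1$ runs from $p^{-2}$ to $100p^{-2}$ and stays between these values. Then $R$ has a narrow channel at $y=-\frac12$.

**Lemma 2.** *The orbit of $y_1$ takes $(\pi+o(1))\theta^{-1/2}$ steps to pass $-\frac32$. Any orbit beyond $-\frac32$ leaves the domain of $R$ in $O(\log q)$ steps. For $y\le-\frac14$, as long as the iterates are defined,*

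$$(R^i)'(y)\approx R^i(y)/y.\tag{12}$$

*Proof.* Put $u=-y-\frac12$ and $v=u^2+\theta$. For $-\frac14\le u\le1$ the map is $u\mapsto u+v+O(\delta)$. Since $\delta\ll\theta^2$, one step multiplies $v$ by $R'(1+O(v))$. The passage time is therefore asymptotic to $\int du/v$. The sum of $v$ along the passage is bounded, so the derivative between two points of the passage is comparable to the ratio of their values of $v$. This ratio is $\approx1$.

For $y\le-\frac32$, the quantity $0.9|y|>1$ is at least squared at each step, which gives the escape time. There $R'(y)$ lies between $R(y)/y$ and $3R(y)/y$, and $3^{O(\log q)}\lesssim1$. ∎

The second step closes the orbit. Fix a preimage $x^\sharp$ of $0$ under $Q_*^l$ with $0<|x^\sharp|<\beta^2/4$, choosing its sign so that $D_qx^\sharp<0$. Let $\Psi$ be the corresponding inverse branch of $Q_c^l$, written in the coordinate $y$. Let $R^{-1}$ be the inverse of the left branch of $R$. Put

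$$p'=\lfloor p/100\rfloor,\qquad T=(p+p')q+2l,\qquad\delta_0=\delta^{11/4}.$$

We require $R^p(0)\in\Psi R^{-p'}\Psi(D_qJ)$, where $J$ is the interval with endpoints $0$ and $-2\delta_0\operatorname{sign}D_T$. The sign of $D_T$ is fixed by the chosen branches.

By Lemma 2, $R^{-p'}$ is defined on this target and carries it into $[-\frac32,-\frac14]$. Extend $R$ to the left of its domain with slope 1. At $\theta=p^{-2}$ the point $R^p(0)$ is still to the right of the required interval, and at $\theta=100p^{-2}$ it is to the left. Hence there is a parameter interval $\mathcal C$ on which the requirement holds, with $x_T=0$ at one end and $x_T=-2\delta_0\operatorname{sign}D_T$ at the other.

For $c\in\mathcal C$, the critical orbit makes a first passage of $p$ blocks and a second passage of $p'$ blocks. Each passage ends at $|y|\asymp1/\delta$ and is followed by $l$ further steps. By (12), each passage multiplies the derivative by $\approx1/\delta$, and the initial block contributes one more factor $1/\delta$. Together with (8) and (11), this gives

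$$
\begin{aligned}
&|x_j|\ge\delta/4\ \ (0<j<T),\qquad 1\lesssim|D_j|\lesssim\delta^{-3},\qquad\Lambda:=|D_T|\approx\delta^{-3},\\
&|D_j|\lesssim\delta^{-1}\ \ (j\le T/2),\qquad|D_j|\gtrsim\delta^{-1}\ \ (pq<j\le T),\\
&|D_j|\lesssim\delta^{-5/2}\ \ (j\le T-l-q),\qquad|D_{T-k}/D_T|\le C\lambda^{-k}\ \ (0\le k<q+l).
\end{aligned}\tag{13}
$$

The exponent $5/2$ appears because the last block starts at $|y|\asymp\delta^{-1/2}$.

Now apply Lemma 1 along $x_1,\dots,x_T$, where $S\lesssim\delta^{-4}$. For $|x|\le\delta^{12/5}$ and $1\le j\le T$ we obtain

$$
\begin{aligned}
(F^j)'(x)&=-2xD_j(1+o_1),&|o_1|&\lesssim\delta^{4/5},\\
F^Tx&=x_T-D_Tx^2(1+o(1))+o_2,&|o_2|&\lesssim\delta^{49/16}.
\end{aligned}\tag{14}
$$

In particular $|F^Tx|\lesssim\delta^{9/5}$. By (13), Lemma 1 then applies again during the next $T/2$ steps.

We must next show that the elements off the cycle have a much smoother density than those on it. We follow each element that comes near $0$ until its orbit has regained expansion. Fix a small $t_0>0$, to be chosen in Lemma 4.

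**Lemma 3.** *The set $\delta_0<|x|\le t_0$ can be divided into intervals $J_i$, $i\ge1$, such that Lemma 1 applies on $J_i$ for $n_i$ steps. Let $t$ be the distance of the center of $J_i$ from $0$, and let $d_j$ be the derivatives at the center.*

* *(a) For $t>\delta^{3/4}$ there are at most $C$ intervals per dyadic scale, and $n_i\le C\log(1/t)$, $|d_j|\ge t/C$, $|d_{n_i}|\ge t^{-1/4}/C$. Here $C$ does not depend on $t_0$.*
* *(b) For $t\le\delta^{3/4}$ there are $\lesssim1$ intervals in all, and $|J_i|\gtrsim t$, $n_i\lesssim1$, $|d_j|\gtrsim t$, $|d_{n_i}|\gtrsim\delta^{-1/8}$.*
* *(c) For $t\le\delta^{12/5}$, in addition, $n_i\ge T$, $|d_j|\gtrsim\delta^{9/4}$ for $T\le j\le n_i$, and $|d_{n_i}|\gtrsim\delta^{-3/8}$.*

*Proof.* For each $x$ with $|x|=t$, we find a time $n$ with these derivative bounds and with $S\lesssim1/t$ ($S\le C/t$ in case (a)). Since $t^2\ge\delta^{11/2}\gg\sigma$, Lemma 1 then applies with $r\approx t$ ($r=t/C$ in case (a)). We include the borders between the ranges below among the division points.

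For $t>\delta^{3/4}$, take the first $n$ with $|D_n|\ge t^{-5/4}$. Then $n\le q$. By (8), Lemma 1 applies along $x_1,\dots,x_n$ with $r=t^2$. It gives $|d_j|\asymp t|D_j|$ and $S\le1/t+Ct^{-1/4}$.

For $\delta^{5/4}\le t\le\delta^{3/4}$, put $y=D_qx$ and stop at the first $i$ with $|R^iy|\ge\delta^{-2/5}$. By (10) and (12),

$$|(R^j)'(y)|\approx|y|\,|R^jy|/\max(1,y^2),\qquad1\le j\le i.$$

At $j=i$ this is $\gtrsim\delta^{-3/20}$. By (11), the derivative inside a block lies between $\delta/C$ and $C$ times its value at the end of the block. Hence $|d_j|\gtrsim\delta|y|=t$, and every term of $S$ is $\lesssim1/t$.

For $\delta_0\le t\le\delta^{5/4}$, take the first $n$ with $t|D_n|\ge\delta^{-1/8}$. It exists before time $T$ because $t\Lambda\gtrsim\delta^{-1/4}$. Along $x_1,\dots,x_n$ with $r=t^2$, the product $\varrho S$ is $\lesssim t\delta^{-9/8}\le\delta^{1/8}$. So $|d_j|\asymp t|D_j|$, and the orbit of $x$ has $S\lesssim1/t+\delta^{-9/8}\lesssim1/t$.

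We use this last rule directly when $t>\delta^{12/5}$. For $t\le\delta^{12/5}$ we first make one full turn. By (14) it ends at distance $t'\asymp\Lambda t^2$ from $0$, with derivative $\asymp\Lambda t\gtrsim\delta^{-1/4}$. Since $\delta^{5/2}\lesssim t'\lesssim\delta^{9/5}$, the last rule applies to the endpoint. This gives (c), and $S\lesssim1/t+t\delta^{-4}+\Lambda t/t'\lesssim1/t$. ∎

Let $\chi$ be a smooth bump supported in $[-t_0,t_0]$ and equal to 1 on $[-t_0/2,t_0/2]$. Put $J_0=[-\delta_0,\delta_0]$, $n_0=T$, $\psi_i=\chi1_{J_i}$ and $\mathcal Lu=\tilde P((1-\chi)u)$. Let $e_0=(P_c-\tilde P)\rho_c$ and $e=\tilde Pe_0$. Both have negligible mass and variation.

Define a *free* density $\rho_f$ and a *returning* density $\rho_r$ by

$$\rho_f=e+\mathcal L\rho_f+\sum_{i\ge1}\tilde P^{n_i}\big(\psi_i(\rho_f+\rho_r)\big),\qquad\rho_r=\tilde P^T\big(\psi_0(\rho_f+\rho_r)\big).\tag{15}$$

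This system is a contraction in $L^1$, so it has a unique nonnegative solution. Both densities are smooth. By (14), $\rho_r$ is supported in $|x|\le\delta^{12/5}$. We have

$$\rho_c=e_0+(1-\chi)\rho_f+\sum_{i\ge0}\sum_{n<n_i}\tilde P^n\big(\psi_i(\rho_f+\rho_r)\big).\tag{16}$$

Indeed, both $\rho_c-e_0$ and the remaining terms on the right solve $u=\tilde Pu+e$, which has only one solution.

Split (16) as $\rho_c=e_0+\rho_{\rm cyc}+\rho_{\rm rest}$, where

$$\rho_{\rm cyc}=\sum_{n<T}\tilde P^n\rho_0,\qquad\rho_0=1_{|x|\le\delta^{12/5}}(\rho_f+\rho_r),\qquad m=\int\rho_0\le2/T.$$

By Lemma 3(c), $\rho_{\rm rest}\ge0$.

**Lemma 4.** *Uniformly for $c\in\mathcal C$, $\operatorname{Var}\rho_f\le C$ and $\operatorname{Var}\rho_{\rm rest}\lesssim\delta^{-41/16}$.*

*Proof.* Let $\chi_1$ be a fixed smooth bump supported in $U_0$ and equal to 1 near $0$, and put $Y=\operatorname{Var}(\chi_1\rho_f)$. The second equation in (15) gives

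$$\int_{|x|>\delta_0}\rho_r\le\int\psi_0\rho_f\le\delta_0Y.\tag{17}$$

To bound $\rho_r'$, differentiate the noise kernel in the first of the $T$ steps. Its derivative is at most $\hat s/s^2$ times the kernel, plus a function of negligible integral. The other $T-1$ steps expand by $\asymp\Lambda$, with $S\ll1/\sigma$. Hence $|\rho_r'|\lesssim(\Lambda\sigma)^{-1}\rho_r$ up to a negligible term in $L^1$. Now use (17) and

$$\operatorname{Var}(1_Ju)\le2\int_J|u'|+\frac2{|J|}\int_J|u|.$$

Up to a negligible term, this gives

$$\sum_{i\ge1}\operatorname{Var}(\psi_i\rho_r)\lesssim\delta^{-49/16+11/4}\,Y=\delta^{-5/16}Y.\tag{18}$$

Also $\operatorname{Var}(\psi_i\rho_f)\le CY$. Write the first equation in (15) as $\rho_f=\mathcal L\rho_f+k$. Lemmas 1 and 3, with $3/8>5/16$, show that

$$\operatorname{Var}k\le(Ct_0^{1/4}+o(1))Y+o(1),$$

with $C$ independent of $t_0$.

For each fixed $n$, the maps $F^n$ converge to $Q_*^n$ in $C^2$ as $\sigma\to0$. The cutoff $1-\chi$ removes neighborhoods of their critical points. The product rule for variation, with (F2) and (F3), gives for small $\sigma$

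$$
\begin{aligned}
\operatorname{Var}\mathcal L^nu&\le K_0\lambda_0^{-n}\operatorname{Var}u+K_n'\|u\|_{L^1},\\
\operatorname{Var}(\chi_1\mathcal L^nu)&\le C\lambda^{-n}\operatorname{Var}u+K_n'\|u\|_{L^1}.
\end{aligned}
$$

Only $K_0$, $K_n'$ and $\lambda_0>1$ depend on $t_0$. Apply these bounds to $\rho_f=\mathcal L^n\rho_f+\sum_{j<n}\mathcal L^jk$, where all masses are at most 1.

For large $n$, the first bound gives $\operatorname{Var}\rho_f\le K_1Y+K_n''$, with $K_1$ independent of $n$. The second gives

$$Y\le C\lambda^{-n}\operatorname{Var}\rho_f+(Ct_0^{1/4}+o(1))Y+K_n''.$$

Choosing first $t_0$ small and then $n$ large bounds $Y$ and $\operatorname{Var}\rho_f$.

It remains to sum the terms of $\rho_{\rm rest}$. By Lemmas 1 and 3, those with $t>\delta^{12/5}$ have total variation $\lesssim\delta^{-12/5}$. The others have $n\ge T$, so by (18) and Lemma 3(c) they contribute $\lesssim\delta^{-5/16-9/4}=\delta^{-41/16}$. ∎

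We can now solve (6). Take any $c\in\mathcal C$, and pass to a subsequence $\sigma\to0$ along which $mT\to w$. By (11) and (14), $\rho_{\rm cyc}\to w\nu$.

For fixed $t>0$, let $\rho^{(t)}$ consist of $(1-\chi)\rho_f$ and the terms of (16) whose intervals $J_i$ lie in $|x|\ge t$. It has bounded variation, and its mass is at most $C_t\int\rho_f$. By Lemmas 3 and 4 and (17), the mass of $\rho_{\rm rest}-\rho^{(t)}$ is at most $Ct\log(1/t)+o(1)$. Every limit of $\rho_{\rm rest}$ is therefore absolutely continuous. It is also $Q_*$-invariant, because $\nu$ and the limits of $\rho_c$ are. Hence

$$\rho_c\to w\nu+(1-w)\mu_*.\tag{19}$$

At the end of $\mathcal C$ where $|x_T|=2\delta_0$, (14) shows that $\psi_0\rho_r=0$. Then (17) gives $m\le C\delta^{12/5}$, so $w=0$.

At the end where $x_T=0$, we claim that $w=1$. By (14), every $F^T$ maps $J^*=[-1/4\Lambda,1/4\Lambda]$ into itself. If $w<1$, then $\int\rho_f$ stays bounded below. By Lemma 4, along a subsequence $\rho_c\ge\rho_f\ge1/C$ on a fixed interval.

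By (F1) and the symmetry of $Q_*$, this interval contains two distinct solutions of $Q_*^n(x)=0$ for some fixed $n$. Near each there is an interval of length at least $1/(C\Lambda)$ that every $F^n$ maps into $J^*$. The union $E$ of all the sets $F^{T-n}(J^*)$ has diameter $o(1)$, so it misses one of these two intervals, say $J'$. Stationarity gives

$$\rho_c(J^*)\ge(1-n\eta)\big(\rho_c(J')+\rho_c(E)\big),\qquad\rho_c(E)\ge(1-T\eta)\rho_c(J^*).$$

Thus $\rho_c(J')$ is negligible. This contradicts $\rho_c(J')\ge1/(C\Lambda)$ and proves the claim.

By the hypothesis of the Proposition, the difference of the two sides of (6) changes sign on $\mathcal C$ for all small $\sigma$. We fix a solution $c$. Equations (6) and (19) determine $w\in(0,1)$ uniquely, so $m\asymp1/T$.

This state is microscopically chaotic. Insert (16) into $\lambda_m=\int\rho_c\log|\varphi'|$. Up to a negligible error, the terms with index $i$ add up to the integral of $\log|(F^{n_i})'|$ against $\psi_i(\rho_f+\rho_r)$ and the noise. For $i\ge1$ this is nonnegative by Lemma 3. For $i=0$ it is at least $-Cm\log(1/\sigma)-o(1)=-o(1)$, by (14) and $\rho_c\le1/s$.

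Hence $\lambda_m\ge\int\rho^{(t)}\log|2x|-o(1)$ for each fixed $t$. The densities $\rho^{(t)}$ are bounded for fixed $t$. Their limits are dominated by $(1-w)\mu_*$ and exhaust it as $t\to0$. Therefore

$$\liminf_{\sigma\to0}\lambda_m\ge(1-w)\int\log|2x|\,d\mu_*>0.$$

We now compute the response. For $\tau\le T/2$, replacing $P_c$ by $\tilde P$ in $L_\tau$ causes a negligible error. The contribution of $\rho_{\rm rest}$ is at most $A^2\operatorname{Var}\rho_{\rm rest}$. After an integration by parts, the contribution of $\rho_{\rm cyc}$ is the integral of $(F^\tau)'$ against $\rho_{\rm cyc}$ and the noise.

Consider the term $\tilde P^j\rho_0$. If $j\ge1$ and $j+\tau\le T$, then (14) gives $(F^\tau)'=D_{j+\tau}/D_j$ with an error $\lesssim\delta^{-11/5}$. Otherwise the orbit passes within $\lesssim\delta^{9/5}$ of $0$, and (13) gives $|(F^\tau)'|\lesssim\delta^{-3+9/5-1}=\delta^{-11/5}$. Thus

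$$\Big|L_\tau-m\sum_{j=1}^{T-\tau}\frac{D_{j+\tau}}{D_j}\Big|\lesssim\delta^{-41/16},\qquad\tau\le T/2.\tag{20}$$

Put $d=(p'+1)q+2l-1$, and work on the circle $|z|=r$ with $r^d=\delta^{1/4}$. Then $r^{T/2}\le\delta^{12}$, so by (7) the terms with $\tau>T/2$ contribute $o(1)$. Consequently $\Delta(z)$ equals

$$-\kappa m\sum_{1\le j<k\le T}z^{k-j}D_k/D_j$$

with an error $\lesssim\delta^{-41/16}$. By (13), all pairs except those with $j\le pq$ and $k>T-l-q$ contribute $\lesssim\delta^{-5/2}$.

Put $b_i=1/(R^i)'(y_1)$. By (12), $b_i\approx\max(1,|R^i(0)|)^{-2}$. So (11) gives $1/D_{iq+k}=b_i/D_k$ with an error $\lesssim\delta$, for $0\le i<p$ and $1\le k\le q$. The double sum therefore factorizes:

$$\big|\Delta(z)+\kappa mD_T\,z^dZ(z^q)W(z)\big|\lesssim\delta^{-41/16},\tag{21}$$

$$Z(\zeta)=\sum_{i=0}^{p-1}b_i\zeta^{p-1-i},\qquad W(z)=\sum_{k=1}^q\frac{z^{1-k}}{D_k}\ \sum_{k=0}^{q+l-1}\frac{D_{T-k}}{D_T}z^{-k}.$$

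The factor $z^d$ is the delay caused by the second passage.

**Lemma 5.** *The circle $|z|=r$ contains an arc $\Gamma$ of length at least $1/(Cq)$ on which $|Z(z^q)W(z)|\gtrsim1$ and the argument of $Z(z^q)W(z)$ varies by $O(\log q)$.*

*Proof.* Put $u_i=-R^i(y_1)-\frac12$ and $v_i=u_i^2+\theta$. Let $i_*$ be the first index with $u_i\ge1$, so that $p-i_*=O(\log q)$. The proof of Lemma 2 gives $b_i\asymp1/v_i$ for $i\le i_*$, and afterwards $b_{i+1}\le b_i/2$.

Extend $b_i$ by zero and put $\nabla b_i=b_{i+1}-b_i$. For $0\le i\le i_*-4$ and $k\le4$, (10) gives $\nabla^kb_i=b_i\big(g_k(u_i)+O(\delta)\big)$, where

$$g_0=1,\qquad g_{k+1}(u)=\frac{g_k(u+u^2+\theta)}{1+2u}-g_k(u).$$

Give $u$ weight 1 and $\theta$ weight 2. Each step of this recursion raises the lowest weight in the Taylor series by at least one. Hence $|g_4|\le Cv^2$ and $|\nabla^4b_i|\le Cv_i$.

On the circle $|\zeta|=r^q=e^{-O(q/p)}$, consider

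$$E(\zeta)=\zeta^{i_*+1-p}(1-\zeta)^4Z(\zeta)=\sum_i(\nabla^4b_i)\,\zeta^{i_*-i}.$$

The terms with $|i-i_*|>n$ sum in modulus to at most $C/n+o(1)$, for three reasons:

* Those with $i<0$ or $u_i<0$ have bounded total coefficient. They also have $i_*-i\ge p/C$, so that $|\zeta|^{i_*-i}=o(1)$.
* For those with $u_i\ge0$ and $i<i_*-n$, the bound $v_i\le2(u_{i+1}-u_i)$ telescopes, and $u_{i_*-n}\le C/n$.
* Those with $i>i_*+n$ decay geometrically, and their weights $|\zeta|^{i_*-i}$ are $1+o(1)$.

Thus $E$ is within $C/n+o(1)$ of a trigonometric polynomial of degree $n$ with bounded coefficients. At the first $i$ with $u_i\ge100$ we have $|\nabla^4b_i|\ge b_i/2\ge1/C$, so $\max|E|\ge1/C$. It follows that, on an arc of fixed length around a maximum point, $E$ differs from its value there by at most half the modulus of that value. On this arc $|Z|\ge1/C$ and $\arg Z$ varies by $O(\log q)$. It corresponds to an arc of length $\asymp1/q$ in $z$.

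By (8) and (13), $W$ is a uniformly bounded analytic function of $1/z$ on a fixed disc of radius greater than 1, with value 1 at the center. By Jensen's formula and the Borel–Carathéodory inequality, on a slightly smaller disc it is a Blaschke product of bounded degree times the exponential of a bounded function. Choose a subarc of length $\asymp1/q$ at distance at least $1/(Cq)$ from its zeros. There $|W|\ge q^{-C}$ and $\arg W$ varies by $O(1)$. ∎

On $\Gamma$, the main term in (21) has modulus $\gtrsim\delta^{-3+1/4}$, which dominates the error. Hence $\arg\Delta(re^{i\vartheta})=d\vartheta+\text{const}+O(\log q)$ there. We have no such control on the rest of the circle, but none is needed.

Change $r$ arbitrarily slightly so that $\Delta$ has no zeros on the circle. Write $\Delta=\mathcal Be^G$, where $\mathcal B$ is the Blaschke product of the zeros in $|z|<r$, normalized by $\mathcal B(0)>0$. Since $\Delta(0)=1$, we may take $G(0)\ge0$. On the circle, (7) gives $\operatorname{Re}G\le2\log(1/\sigma)$. The mean of $|\operatorname{Re}G|$ is therefore at most $Cq$.

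Kolmogorov's inequality for conjugate functions [14] bounds the measure of $\{|\operatorname{Im}G|>t\}$ by $Cq/t$. The first and last thirds of $\Gamma$ thus contain points where $|\operatorname{Im}G|\le Cq^2$. Between these points, $\arg\mathcal B$ increases by at least $d/(Cq)-Cq^2$. But $\arg\mathcal B$ is monotone, and its total increase around the circle is at most $2\pi N_u$. Hence

$$N_u\ge p/C-Cq^2\ge\sigma^{-\gamma}\tag{22}$$

for small $\sigma$. This proves the Proposition.

To finish Theorem 1, let $c^0$ be a parameter satisfying (3), and let $\mu^0$ be its absolutely continuous invariant measure. By (F1), the preimages of the fixed point and of the 2-cycle both accumulate at $\omega$. If $\int x^2d\mu^0\ne(A-c^0)/\kappa$, one of these two orbits satisfies the hypothesis of the Proposition with $c_*=c^0$.

In the case of equality we move the base point. Carry out the construction of (10) at $c^0$, with $O=\{\alpha\}$ and $n$ large but fixed. Near $y_1=2$ there is a parameter $c_*$ at which $R^2(0)$ is the fixed point of $R$ near $-2$. Its critical point is strictly preperiodic. Its measure $\mu_*$ lives on the orbit of the interval bounded by this fixed point and its mirror image. So $\int x^2d\mu_*$ is as close as we wish to $\alpha(c^0)^2=c^0-\alpha(c^0)$.

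By (F1) at $c^0$ and continuity, the 2-cycle has preimages with $\beta^2/8<|x|<\beta^2/4$, of both signs. For the one with $y<0$, the backward orbit under the left branch of $R$ converges to the new landing point $\omega$. By (3), the Proposition applies at $c_*$ with $O$ the 2-cycle. ∎

In summary, microscopic noise limits the total expansion rate of the collective motion to $\log(1/\sigma)+O(1)$. It also limits the dimension to order $\log(1/\sigma)$ under the mixing condition (5). A positive microscopic Lyapunov exponent cannot replace that condition. The estimate of the response time in [3] assigns every orbit the average expansion rate. An orbit in the laminar channel instead expands only polynomially, and so retains a perturbation for a time that is a power of $1/\sigma$.

The outcome resembles delay equations, where the dimension grows with the delay while the entropy does not [15]. Here no delay is built into Eq. (1). The population generates one, and the self-consistency condition (6) selects the fraction of elements that carries it.

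The states of Theorem 1 are unstable, and $\sigma$ must be very small. We have not computed $\gamma$, and a gap remains between $\sigma^{-\gamma}$ and $1/\sigma$. We also do not determine the dimension seen along a typical trajectory, so there is no conflict with the measurements of [3,4]. Any proof of a logarithmic law for typical trajectories will have to distinguish them from the states constructed here, which belong to the same global attractor at the same parameters.

---

[1] K. Kaneko, Phys. Rev. Lett. **65**, 1391 (1990).

[2] W. Just, J. Stat. Phys. **79**, 429 (1995); arXiv:chao-dyn/9405009.

[3] T. Shibata, T. Chawanya and K. Kaneko, Phys. Rev. Lett. **82**, 4424 (1999); arXiv:chao-dyn/9812007.

[4] K. A. Takeuchi and H. Chaté, J. Phys. A **46**, 254007 (2013); arXiv:1207.5571.

[5] M. Tanzi, arXiv:2211.11245 (review); M. Ahmad and M. Tanzi, arXiv:2609.27484; G. Tenaglia and M. Tanzi, arXiv:2609.05769.

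[6] Here $A=1.674$ and $\kappa=1/9$. On $[1.56,1.575]$ we have $0.84<\alpha<0.86$ and $0.89<(A-c)/\kappa<1.03$, so (3) holds. Direct iteration gives $Q_c^9(0)\simeq-0.34$ at the left end and $\simeq-0.91$ at the right end. Hence $Q_c^9(0)=-\alpha$ for some $c$ in between, and the critical orbit lands on $\alpha$. A cycle of renormalization intervals containing $\alpha$ must have period 2, which requires $Q_c^2(0)\ge-\alpha$. Since $c-c^2<-0.87$, the map is nonrenormalizable.

[7] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997), Chap. V, Sec. 3.

[8] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[9] F. Hofbauer and G. Keller, Commun. Math. Phys. **127**, 319 (1990); H. Thunberg, Nonlinearity **14**, 323 (2001); N. Dobbs and M. Todd, arXiv:1512.09245, Sec. 16.

[10] M. Benedicks and L. Carleson, Ann. Math. **122**, 1 (1985); V. Baladi and M. Viana, Ann. Sci. Éc. Norm. Supér. **29**, 483 (1996).

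[11] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chaps. II, III and V.

[12] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed. (Princeton, 2006), Sec. 19.

[13] A. Douady and J. H. Hubbard, Ann. Sci. Éc. Norm. Supér. **18**, 287 (1985); S. van Strien, Fund. Math. **163**, 39 (2000).

[14] Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed. (Cambridge, 2004), Chap. III.

[15] J. D. Farmer, Physica D **4**, 366 (1982).
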